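\documentclass[10pt]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm,url,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title{Dominating reals always change the ordinal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\begin{center}
In ZFC, every forcing that adds a dominating real changes the ordinal theory.\\
In ZF, even Hechler forcing need not.
\end{center}
\end{abstract}

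\maketitle

\section{Introduction}

Let \(V \subseteq W\) be transitive models of ZFC with the same ordinals. Suppose they have the same \emph{ordinal theory}, meaning that they satisfy the same formulas with ordinal parameters. How much larger than \(V\) can \(W\) be? Can it contain a real that eventually dominates every real of \(V\)?

It can certainly contain an unbounded real: let \(V\) be a Cohen extension of \(L\), and let \(W\) be a Cohen extension of \(V\). Dominating reals behave differently. Using a theorem of Hjorth (Fact \ref{Hjorth}), Robinson \cite{Robinson} proved that they change the ordinal theory in three situations:
\begin{enumerate}[(i)]
\item \(V = L[A]\) and \(W = L[B]\) for sets of ordinals \(A\) and \(B\) (or, more generally, \(V = M[A]\) and \(W = M[B]\), where \(M\) has a common definition in the two models);
\item \(W\) is a forcing extension of \(V\), and there is an extendible cardinal;
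\item \(W\) is an extension of \(V\) by a definable cone homogeneous forcing.
\end{enumerate}
Robinson asked \cite[Question 5.3]{Robinson} whether the same holds for every forcing. We show that it does. In fact it does not matter how \(W\) was obtained from \(V\), as long as \(W\) can define \(V\).

\begin{Theorem} \label{Main}
Let \(V \subseteq W\) be transitive models of ZFC with the same ordinals, and suppose \(V\) is definable in \(W\) from parameters. If some real of \(W\) dominates the reals of \(V\), then \(V\) and \(W\) have different ordinal theories.
\end{Theorem}

\begin{Corollary} \label{Forcing}
Every forcing that adds a dominating real changes the ordinal theory.
\end{Corollary}

Theorem \ref{Main} contains (i), (ii), and (iii), and it applies to every inner model that can be spoken of in first-order set theory. The ordinal parameters cannot be omitted. There is a model of Woodin whose parameter-free theory is unchanged by forcings whose generic object is a real; see \cite{FWW} and the discussion in \cite{Robinson}.

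What if \(V\) is not definable in \(W\)? This can happen when \(W\) is a class forcing extension of \(V\) \cite{Antos}. A different argument handles arbitrary pairs of models, given one instance of moderate cardinal arithmetic.

\begin{Theorem} \label{Arbitrary}
Let \(V \subseteq W\) be transitive models of ZFC with the same ordinals. Suppose that one of them has an infinite cardinal \(\kappa\) with \(\kappa^{\aleph_0} = \kappa\) and \(2^{\kappa} < \kappa^{+\omega}\). If some real of \(W\) dominates the reals of \(V\), then \(V\) and \(W\) have different ordinal theories.
\end{Theorem}

The hypothesis holds if \(2^{\kappa} = \kappa^+\) for a single strong limit cardinal \(\kappa\) of uncountable cofinality. So it holds in every \(L[A]\) and, by Solovay's theorem (see \cite{Jech}), whenever there is a strongly compact cardinal. It also holds in Merimovich's models \cite{Merimovich}, in which GCH fails everywhere with a finite gap. It fails in the model of Foreman and Woodin \cite{FW}, and we have not been able to remove it (Question \ref{Open}).

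Finally, the Axiom of Choice is needed, even in case (iii).

\begin{Theorem} \label{ZF}
Some generic extension of \(L\) has an inner model of ZF in which Hechler forcing does not change the ordinal theory.
\end{Theorem}

Section 2 collects the background, including a rank function that comes from \cite{Robinson}. Section 3 proves Theorem \ref{Main} and Corollary \ref{Forcing}. Sections 4 and 5 prove Theorems \ref{Arbitrary} and \ref{ZF}, and can be read independently of Section 3 and of each other. Section 6 lists what remains open.

\section{Preliminaries}

We work in ZFC unless we say otherwise. We write \(OD_x\) for the class of sets definable from ordinals and the single parameter \(x\). For sets of ordinals \(a\) and \(b\), let \(a \oplus b := \{2\alpha : \alpha \in a\} \cup \{2\alpha + 1 : \alpha \in b\}\) and \(L[a, b] := L[a \oplus b]\).

\begin{Definition}
For transitive models \(V\) and \(W\) with the same ordinals, \(V \equiv_{ON} W\) means that \(V\) and \(W\) have the same ordinal theory.
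\end{Definition}

\begin{Definition}
A real \(d \in \omega^{\omega}\) {\normalfont dominates} a class \(M\) if each \(r \in \omega^{\omega} \cap M\) satisfies \(r(k) \leq d(k)\) for all large \(k\). We write \(M \ll N\) if \(M \subseteq N\) and some real in \(N\) dominates \(M\).
\end{Definition}

The next result is due to Hjorth. We recall the argument briefly; compare \cite[Fact 2.9]{Robinson}, which follows an exposition of Brendle.

\begin{Fact} \label{Hjorth}
If \(\langle d_n : n \in \omega \rangle\) is any sequence in \(\omega^{\omega}\), then for some \(m\), the real \(d_m\) fails to dominate \(L[\langle d_n : n > m \rangle]\).
\end{Fact}

\begin{proof}
Suppose not, and let \(z_m\) be the recursive join of \(\langle d_n : n \geq m \rangle\). Let \(T \subseteq \omega^{<\omega}\) be a tree recursive in \(z_{m+1}\). If \(T\) has a branch, then it has one in \(L[z_{m+1}]\), and that branch is dominated by \(d_m\). So by K\H{o}nig's Lemma, \(T\) has a branch if and only if for some \(s \in T\), the set
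\[
\{t \in T : s \subseteq t \text{ and } t(i) \leq d_m(i) \text{ whenever } |s| \leq i < |t|\}
\]
is infinite. Hence the hyperjump of \(z_{m+1}\) is arithmetic in \(z_m\). By Spector's theorem (see \cite[Chapter II]{Sacks}), it follows that \(\omega_1^{CK}(z_{m+1}) < \omega_1^{CK}(z_m)\). This cannot hold for every \(m\).
\end{proof}

The following lemma is Robinson's; see the remark after Corollary 3.2 of \cite{Robinson}. The proof is a special case of the argument for Theorem 3.1 there.

\begin{Lemma} \label{WF}
Let \(\theta\) be a limit ordinal. For \(a, b \subseteq \theta\), write \(b \lhd a\) if \(L[b] \ll L[a]\). Then \(\lhd\) is well-founded.
\end{Lemma}

\begin{proof}
Call \(a \subseteq \theta\) \emph{bad} if it begins an infinite \(\lhd\)-descending sequence. Every term of such a sequence lies in \(L[a]\), and the restriction of \(\lhd\) to \(L[a]\) is an element of \(L[a]\). So by the absoluteness of well-foundedness, every inner model containing \(a\) is correct about whether \(a\) is bad.

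For bad \(a\), let \(F(a)\) be the least pair \((b, d)\), in the canonical well-order of \(L[a]\), such that \(b \subseteq \theta\) is bad and \(d\) dominates \(L[b]\). Every inner model containing \(a\) computes \(F(a)\) correctly.

Suppose \(a_0\) is bad, and put \((a_{n+1}, d_n) := F(a_n)\) for each \(n\). From stage \(m+1\) on, this recursion can be carried out in \(L[a_{m+1}]\). So \(\langle d_n : n > m \rangle \in L[a_{m+1}]\), and \(d_m\) dominates \(L[a_{m+1}]\). This contradicts Fact \ref{Hjorth}.
\end{proof}

\begin{Definition}
For a limit ordinal \(\theta\) and \(a \subseteq \theta\), let
\[
\rho_{\theta}(a) := \sup\{\rho_{\theta}(b) + 1 : b \subseteq \theta \text{ and } L[b] \ll L[a]\}.
\]
\end{Definition}

This recursion takes place entirely in \(L[a]\). So \(\rho_{\theta}(a)\) has the same value in all transitive models of ZFC that contain \(a\) and have the same ordinals.

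Section 3 uses the next two facts. The first is due to Shelah \cite{Shelah}; see also \cite{CFMRS}. The second is due to Laver \cite{Laver} and Woodin \cite{Woodin}.

\begin{Fact} \label{Shelah}
For every singular strong limit cardinal \(\kappa\) of uncountable cofinality, there is a set \(x \subseteq \kappa\) such that every subset of \(\kappa\) belongs to \(OD_x\).
\end{Fact}

\begin{Fact} \label{Ground}
A model of ZFC is definable from parameters in each of its set forcing extensions.
\end{Fact}

Section 5 uses Hechler forcing \(\DD\). Its conditions are pairs \((s, f) \in \omega^{<\omega} \times \omega^{\omega}\), and \(s\) is called the \emph{stem}. We put \((t, g) \leq (s, f)\) if \(s \subseteq t\), \(f \leq g\) everywhere, and \(f(k) \leq t(k)\) for \(|s| \leq k < |t|\). If \(X \subseteq \omega^{\omega}\) contains the zero function and is closed under pointwise maxima, then \(\DD_X\) is the suborder of conditions with \(f \in X\).

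We identify a generic filter on \(\DD_X\) with its generic real \(d\). The filter consists of those \((s, f)\) such that \(s \subseteq d\) and \(f(k) \leq d(k)\) for all \(k \geq |s|\). If \(s\) and \(t\) have the same length, then replacing \(s\) by \(t\) is an isomorphism between the cones below \((s, 0)\) and \((t, 0)\). So every finite modification of a \(\DD_X\)-generic real is \(\DD_X\)-generic.

The last fact is a standard property of Suslin ccc forcings \cite{JS}.

\begin{Fact} \label{Suslin}
If \(\PP\) is a complete suborder of \(\QQ\), then \(\PP \ast \dot{\DD}\) is a complete suborder of \(\QQ \ast \dot{\DD}\), where in each iteration \(\dot{\DD}\) names the Hechler forcing of the intermediate extension.
\end{Fact}

\section{Definable inner models}

The idea of combining Facts \ref{Hjorth} and \ref{Shelah} comes from \cite[Section 4]{Robinson}. There the ranked objects are the models \(HOD_x\). These depend on the ambient universe, and homogeneity of the forcing is used to keep them fixed. We rank models of the form \(L[h, b]\) instead, since they are absolute. The next lemma shows that one such model captures enough of \(HOD_x\). It is the computation behind Vop\v{e}nka's theorem that every set of ordinals is generic over \(HOD\) (see \cite{Jech}).

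\begin{Lemma} \label{Vopenka}
Let \(\kappa\) be an infinite cardinal and let \(x \subseteq \kappa\). There are an infinite ordinal \(\chi\), an ordinal definable set of ordinals \(h\), and a set \(g \subseteq \chi\) in \(OD_x\), such that
\[
\Pow(\chi) \cap OD_x \subseteq L[h, g].
\]
\end{Lemma}

\begin{proof}
Let \(\langle E_{\alpha} : \alpha < \chi \rangle\) list the ordinal definable subsets of \(\Pow(\kappa)\), in the canonical well-order of \(OD\). This sequence is ordinal definable, so
\[
g := \{\alpha < \chi : x \in E_{\alpha}\}
\]
belongs to \(OD_x\). Since \(HOD\) satisfies ZFC, there is a set of ordinals \(h \in HOD\) such that every ordinal definable function from \(\chi\) to \(\chi\) belongs to \(L[h]\).

Now let \(b = \{\beta < \chi : \varphi(\beta, x)\}\), where \(\varphi\) may have ordinal parameters. For \(\beta < \chi\), let \(F(\beta)\) be the unique \(\alpha\) with \(E_{\alpha} = \{z \subseteq \kappa : \varphi(\beta, z)\}\). Then \(F\) is ordinal definable, so \(F \in L[h]\). Hence \(b = F^{-1}[g] \in L[h, g]\).
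\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let \(d \in W\) dominate \(V\), and assume for a contradiction that \(V \equiv_{ON} W\).

We make the following choices in \(W\). Take a set of ordinals \(p\) from which \(V\) is definable. Take a singular strong limit cardinal \(\kappa\) of cofinality \(\omega_1\) with \(p \subseteq \kappa\). Take \(x \subseteq \kappa\) as in Fact \ref{Shelah}, and then \(\chi\), \(h\), and \(g\) as in Lemma \ref{Vopenka}. Finally, take a limit ordinal \(\theta \geq \chi\) with \(h \subseteq \theta\).

There is a formula \(\psi\) with ordinal parameters such that \(h = \{\beta < \theta : W \models \psi(\beta)\}\). Since \(V \equiv_{ON} W\), the same formula defines \(h\) in \(V\). In particular, \(h \in V\).

In each of \(V\) and \(W\), define
\begin{align*}
\mathcal{B} &:= \{b \subseteq \chi : b \in OD_y \text{ for some } y \subseteq \kappa\}, \\
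\sigma &:= \sup\{\rho_{\theta}(h \oplus b) + 1 : b \in \mathcal{B}\}.
\end{align*}
The two models use the same definition of \(\sigma\), and its parameters are ordinals. So \(\sigma^V = \sigma^W\).

\begin{Claim}
For every \(b \in \mathcal{B}^V\), we have \(L[h, b] \ll L[h, g]\).
\end{Claim}

\noindent \textit{Proof of Claim.} The set \(b\) is definable in \(V\) from ordinals and some \(y \subseteq \kappa\). So it is definable in \(W\) from ordinals, \(y\), and \(p\). Both \(y\) and \(p\) are subsets of \(\kappa\), so they belong to \(OD_x^W\). Hence \(b \in OD_x^W\), and so \(b \in L[h, g]\).

The real \(d\) is coded by a subset of \(\omega\). This code also belongs to \(\Pow(\chi) \cap OD_x^W\), so \(d \in L[h, g]\). Since \(h, b \in V\), we have \(L[h, b] \subseteq V\), so \(d\) dominates \(L[h, b]\). \hfill \qedsymbol

\medskip

By the claim and the absoluteness of \(\rho_{\theta}\), we have \(\sigma^V \leq \rho_{\theta}(h \oplus g)\). But \(g \in \mathcal{B}^W\), so \(\rho_{\theta}(h \oplus g) < \sigma^W\). Thus \(\sigma^V < \sigma^W\), a contradiction.
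\end{proof}

\begin{proof}[Proof of Corollary \ref{Forcing}]
Let \(V[G]\) be any set forcing extension of \(V\) containing a real that dominates \(V\). By Fact \ref{Ground}, Theorem \ref{Main} applies with \(W = V[G]\).
\end{proof}

\section{Arbitrary inner models}

Without definability, we cannot place \(\mathcal{B}^V\) inside \(L[h, g]\). Instead we strengthen Lemma \ref{WF}, so that it applies to models which need not be definable in one another.

Throughout this section, \(\kappa\) is an infinite cardinal with \(\kappa^{\aleph_0} = \kappa\), and \(\chi := 2^{\kappa} = \kappa^{+m}\), where \(1 \leq m < \omega\). By ZFC\(^-\) we mean ZFC without Power Set, formulated with Collection and the well-ordering principle.

\begin{Definition} \label{Suitable}
A transitive set \(N \subseteq H(\chi^+)\) is {\normalfont suitable} if:
\begin{enumerate}[(a)]
\item \(\chi \in N\) and \(N \models \text{ZFC}^-\);
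\item \(N\) computes \(|\alpha|\) and \(\operatorname{cf}(\alpha)\) correctly for every \(\alpha \leq \chi\);
\item in \(N\), the functions from \(\omega\) to \(\kappa\) form a set of size \(\kappa\), and the subsets of \(\kappa\) form a set of size \(\chi\).
\end{enumerate}
\end{Definition}

For example, \(H(\chi^+)\) is suitable. If \(N\) is suitable and \(y \in N \cap \Pow(\kappa)\), then every real of \(L[y]\) belongs to \(N\). Indeed, by condensation it belongs to \(L_{\alpha}[y]\) for some \(\alpha < \kappa^+\), and \(L_{\alpha}[y] \in N\).

\begin{Definition}
Let \(\langle \cdot, \cdot \rangle : \kappa \times \kappa \to \kappa\) be the G\"odel pairing function. The {\normalfont columns} of \(y \subseteq \kappa\) are the sets \((y)_{\xi} := \{\eta < \kappa : \langle \xi, \eta \rangle \in y\}\), for \(\xi < \kappa\). We say that \(y\) {\normalfont covers} \(Z\) if every element of \(Z\) is a column of \(y\). A set \(A \subseteq \Pow(\kappa)\) is {\normalfont directed} if every subset of \(A\) of size at most \(\kappa\) is covered by an element of \(A\).
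\end{Definition}

\begin{Lemma} \label{SuitableWF}
The relation \(\ll\) is well-founded on the suitable sets.
\end{Lemma}

\begin{proof}
Suppose \(\langle N_n : n \in \omega \rangle\) is a sequence of suitable sets with \(N_{n+1} \ll N_n\) for all \(n\). We will find sets \(y_n \subseteq \kappa\) with \(L[y_{n+1}] \ll L[y_n]\) for all \(n\), contradicting Lemma \ref{WF}.

By (c), there are sets \(x_n \in N_n \cap \Pow(\kappa)\) such that every function from \(\omega\) to \(\kappa\) in \(N_n\) belongs to \(L[x_n]\). For \(1 \leq j \leq m\), call \(\langle A_n : n \in \omega \rangle\) a \emph{\(j\)-chain} if for all \(n\),
\[
x_n \in A_n \in N_n, \qquad A_{n+1} \subseteq A_n, \qquad N_n \models \text{``} A_n \text{ is directed and } |A_n| \leq \kappa^{+j}\text{''}.
\]
By (b), the cardinal \(\kappa^{+j}\) is the same in every \(N_n\) as in the universe. The sets \(\Pow(\kappa) \cap N_n\) form an \(m\)-chain.

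Given a \(j\)-chain, choose surjections \(e_n : \kappa^{+j} \to A_n\) with \(e_n \in N_n\) and \(e_n(0) = x_n\). Write \(A_n^{\alpha}\) for \(e_n[\alpha]\).

\begin{Claim}
There is a club \(C \subseteq \kappa^{+j}\) of nonzero limit ordinals such that for all \(\delta \in C\) and all \(n\):
\begin{enumerate}[(1)]
\item \(A_{n+1}^{\delta} \subseteq A_n^{\delta}\);
\item for each \(\alpha < \delta\), the model \(N_n\) satisfies that every subset of \(A_n^{\alpha}\) of size at most \(\kappa\) is covered by an element of \(A_n^{\delta}\).
\end{enumerate}
\end{Claim}

\noindent \textit{Proof of Claim.} Fix \(n\) and \(\alpha < \kappa^{+j}\). Since \(\kappa^{+j}\) is regular, \(A_{n+1}^{\alpha} \subseteq A_n^{\beta}\) for some \(\beta < \kappa^{+j}\).

Now argue in \(N_n\). By the usual induction on finite \(i\), a set of size at most \(\kappa^{+i}\) has a family of at most \(\kappa^{+i}\) subsets of size at most \(\kappa\) that is cofinal under inclusion among such subsets. Apply this to \(A_n^{\alpha}\), with \(i = j - 1\). Each member of the family is covered by an element of \(A_n\). By regularity, these elements can all be found in \(A_n^{\gamma}\) for some \(\gamma < \kappa^{+j}\).

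Let \(C\) consist of the nonzero limit ordinals that are closed under the maps \(\alpha \mapsto \beta\) and \(\alpha \mapsto \gamma\) for every \(n\). \hfill \qedsymbol

\medskip

If \(j > 1\), take \(\delta \in C\) of cofinality \(\kappa^+\). By (b), \(\delta\) has cofinality \(\kappa^+\) in each \(N_n\). So in \(N_n\), every subset of \(A_n^{\delta}\) of size at most \(\kappa\) is included in \(A_n^{\alpha}\) for some \(\alpha < \delta\). By the claim, \(\langle A_n^{\delta} : n \in \omega \rangle\) is a \((j-1)\)-chain. Repeating this step, we reach a \(1\)-chain.

Apply the claim to this \(1\)-chain, and now take \(\delta \in C\) of cofinality \(\omega\). By (b), each \(N_n\) contains a sequence \(\langle \alpha^n_k : k \in \omega \rangle\) cofinal in \(\delta\). Each \(A_n^{\alpha^n_k}\) has size at most \(\kappa\) in \(N_n\). So by (2), \(N_n\) contains a sequence \(\langle b^n_k : k \in \omega \rangle\) of elements of \(A_n^{\delta}\) such that \(b^n_k\) covers \(A_n^{\alpha^n_k}\). Let
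\[
y_n := \{\langle k, \eta \rangle : k \in \omega \text{ and } \eta \in b^n_k\} \in N_n.
\]
Every element of \(A_n^{\delta}\) has the form \(((y_n)_l)_{\xi}\) for some \(l < \omega\) and \(\xi < \kappa\). In particular \(x_n \in L[y_n]\), so every function from \(\omega\) to \(\kappa\) in \(N_n\) belongs to \(L[y_n]\).

By (1), each \((y_{n+1})_k = b^{n+1}_k\), for \(k \in \omega\), lies in \(A_n^{\delta}\). So we can define \(s : \omega \to \kappa\) by
\[
s(k) := \min\{\langle l, \xi \rangle : l < \omega,\ \xi < \kappa, \text{ and } (y_{n+1})_k = ((y_n)_l)_{\xi}\}.
\]
Both \(y_n\) and \(y_{n+1}\) belong to \(N_n\). So \(s \in N_n\), and therefore \(s \in L[y_n]\). Since \(y_{n+1}\) can be recovered from \(y_n\) and \(s\), we get \(y_{n+1} \in L[y_n]\).

Finally, some real in \(N_n\) dominates \(N_{n+1}\). This real belongs to \(L[y_n]\), and every real of \(L[y_{n+1}]\) belongs to \(N_{n+1}\). So \(L[y_{n+1}] \ll L[y_n]\), as required.
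\end{proof}

\begin{proof}[Proof of Theorem \ref{Arbitrary}]
Assume for a contradiction that \(V \equiv_{ON} W\). Then \(V\) and \(W\) agree on cardinalities and cofinalities of ordinals, and on the values of \(\kappa^{\aleph_0}\) and \(\chi = 2^{\kappa}\). So Lemma \ref{SuitableWF} holds in both models, and every set that is suitable in \(V\) is suitable in \(W\).

In each model, let \(r(N)\) be the rank of \(N\) in the relation \(\ll\) on the suitable sets. The relation \(\ll\) is absolute, so by induction \(r^V(N) \leq r^W(N)\) whenever \(N\) is suitable in \(V\). Moreover \(H(\chi^+)^V \ll H(\chi^+)^W\). Hence
\[
r^V\bigl(H(\chi^+)^V\bigr) \leq r^W\bigl(H(\chi^+)^V\bigr) < r^W\bigl(H(\chi^+)^W\bigr).
\]
So \(V\) and \(W\) disagree on the ordinal \(r(H(\chi^+))\), which is definable from \(\kappa\).
\end{proof}

\section{Hechler forcing without choice}

We will add reals \(d_0, d_1, \ldots\) so that each \(d_n\) is Hechler generic over every finite set of the later ones. This is a simple case of the non-linear iterations of Hechler \cite{Hechler} and of Shelah's template iterations (see \cite{Brendle}). Fact \ref{Hjorth} does not stand in the way, because \(d_n\) need not dominate the reals constructible from the whole tail. We then pass to an inner model that knows each \(d_n\) only up to finite modification.

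As usual, we treat \(L\) as a countable transitive model, so that generic objects exist.

\begin{Definition}
In \(L\), let \(\PP_0 := \{\emptyset\}\). Let \(\PP_{m+1}\) consist of the sequences \((s, \dot{f}) \cat p\), where \(p \in \PP_m\), \(s \in \omega^{<\omega}\), and \(\dot{f}\) is a nice \(\PP_m\)-name for an element of \(\omega^{\omega}\). Put \((t, \dot{g}) \cat q \leq (s, \dot{f}) \cat p\) if \(q \leq p\) and \(q \Vdash (\check{t}, \dot{g}) \leq (\check{s}, \dot{f})\).
\end{Definition}

Thus \(\PP_{m+1}\) is a dense subset of \(\PP_m \ast \dot{\DD}\), written in reverse order. So \(\PP_m\) adds Hechler reals \(d_{m-1}, \ldots, d_0\), in that order.

We identify \(\PP_m\) with a complete suborder of \(\PP_{m+1}\), by recursion on \(m\). The condition \(\emptyset\) is identified with the trivial condition of \(\PP_1\). Once \(\PP_m\) is a complete suborder of \(\PP_{m+1}\), every nice \(\PP_m\)-name is a nice \(\PP_{m+1}\)-name. So \(\PP_{m+1} \subseteq \PP_{m+2}\), and this inclusion is complete by Fact \ref{Suslin}. In effect, we pad conditions at the end with trivial coordinates.

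Let \(\PP := \bigcup_m \PP_m\). Each \(\PP_m\) is a complete suborder of \(\PP\). A condition in \(\PP\) has a stem at each coordinate \(i \in \omega\), and this stem is empty for large \(i\). We identify a \(\PP\)-generic filter over \(L\) with its sequence of reals \(\vec{d} = \langle d_n : n \in \omega \rangle\), and we call \(\vec{d}\) \emph{generic}. If the filter contains \(p\), we say that \(\vec{d}\) is generic \emph{through} \(p\). Let
\[
X(\vec{d}) := \bigcup_{m \in \omega} \bigl(\omega^{\omega} \cap L[d_0, \ldots, d_{m-1}]\bigr).
\]

The conditions of \(\PP\) are exactly the sequences \((s, \dot{f}) \cat p\) such that \(p \in \PP\) and \(\dot{f}\) is a nice \(\PP_m\)-name for a real, for some \(m\). So \(\PP\) is a dense subset of \(\PP \ast \DD_{\dot{X}}\), where \(\dot{X}\) names \(X(\vec{d})\). Therefore:
\begin{equation} \label{Shift}
\begin{gathered}
d \cat \vec{e} \text{ is generic if and only if } \vec{e} \text{ is generic} \\
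\text{and } d \text{ is } \DD_{X(\vec{e})}\text{-generic over } L[\vec{e}\,].
\end{gathered}
\end{equation}

Write \(\vec{d} \sim \vec{e}\) if \(d_n(k) = e_n(k)\) for all but finitely many pairs \((n, k)\). In that case \(L[\vec{d}\,] = L[\vec{e}\,]\) and \(X(\vec{d}) = X(\vec{e})\). Let \(\forall^{\infty}\) mean ``for all sufficiently large''.

\begin{Lemma} \label{Homogeneity}
\leavevmode
\begin{enumerate}[(1)]
\item For all \(p, q \in \PP\), there are \(\vec{d} \sim \vec{e}\), generic through \(p\) and \(q\) respectively, such that \(d_i = e_i\) whenever \(p\) and \(q\) have the same stem at coordinate \(i\).
\item Let \(\vec{d}\) be generic through \(p\), and let \(m \in \omega\). Then \(\forall^{\infty} \ell_0 \cdots \forall^{\infty} \ell_{m-1}\), there is \(q \leq p\) whose first \(m\) stems are \(d_0 \res \ell_0, \ldots, d_{m-1} \res \ell_{m-1}\).
\end{enumerate}
\end{Lemma}

\begin{proof}
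(1) We use induction on \(n\) such that \(p, q \in \PP_n\). If \(n = 0\), let \(\vec{d} = \vec{e}\) be any generic sequence. Otherwise write \(p = (s, \dot{f}) \cat p'\) and \(q = (t, \dot{g}) \cat q'\), and take \(\vec{d}\,' \sim \vec{e}\,'\) as required for \(p'\) and \(q'\). Let \(f\) be the value of \(\dot{f}\) under \(\vec{d}\,'\), and let \(g\) be the value of \(\dot{g}\) under \(\vec{e}\,'\). Their pointwise maximum \(u\) belongs to \(X := X(\vec{d}\,') = X(\vec{e}\,')\).

Using the values of \(u\), extend \(s\) and \(t\) to sequences \(s^*\) and \(t^*\) of length \(\max(|s|, |t|)\). Take \(d\) to be \(\DD_X\)-generic over \(L[\vec{d}\,']\) through \((s^*, u)\). Obtain \(e\) from \(d\) by replacing the initial segment \(s^*\) with \(t^*\). Then \(d\) is generic through \((s, f)\), and \(e\) is generic through \((t, g)\). If \(s = t\), then \(d = e\). By \eqref{Shift}, the sequences \(d \cat \vec{d}\,'\) and \(e \cat \vec{e}\,'\) are as required.

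(2) We use induction on \(m\), the case \(m = 0\) being trivial. Write \(p = (s, \dot{f}) \cat p'\) and \(\vec{d} = d_0 \cat \vec{d}\,'\). Let \(\ell_0 \geq |s|\), and put \(t := d_0 \res \ell_0\). Some \(p'' \leq p'\) in the filter of \(\vec{d}\,'\) forces \((\check{t}, \dot{f}) \leq (\check{s}, \dot{f})\). By induction, \(\forall^{\infty} \ell_1 \cdots \forall^{\infty} \ell_{m-1}\), there is \(q' \leq p''\) whose first \(m - 1\) stems are \(d_1 \res \ell_1, \ldots, d_{m-1} \res \ell_{m-1}\). Let \(q := (t, \dot{f}) \cat q'\).
\end{proof}

\begin{Definition}
For \(d \in \omega^{\omega}\), let \([d]\) be the set of finite modifications of \(d\). For generic \(\vec{d}\), let \(S(\vec{d}) := \langle [d_n] : n \in \omega \rangle\), and let \(M(\vec{d}) := L(S(\vec{d}))\) be the least inner model of ZF containing \(S(\vec{d})\).
\end{Definition}

Note that \(\vec{d} \sim \vec{e}\) implies \(S(\vec{d}) = S(\vec{e})\), and hence \(M(\vec{d}) = M(\vec{e})\).

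\begin{Lemma} \label{Model}
Let \(\vec{d}\) be generic.
\begin{enumerate}[(1)]
\item The ordinal theory of \(M(\vec{d})\) does not depend on \(\vec{d}\).
\item \(\omega^{\omega} \cap M(\vec{d}) = X(\vec{d})\).
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Otherwise, two conditions would force opposite truth values in \(M(\vec{d})\) for some formula with ordinal parameters. But by Lemma \ref{Homogeneity}(1), there are generic sequences through these conditions that give the same model.

(2) Each \(d_n\) belongs to \(M(\vec{d})\), so \(X(\vec{d}) \subseteq M(\vec{d})\). Conversely, let \(r \in \omega^{\omega} \cap M(\vec{d})\). Every element of \(M(\vec{d})\) is definable there from ordinals, \(S(\vec{d})\), and finitely many of the \(d_n\). So there are \(m \in \omega\) and a formula \(\varphi\) with ordinal parameters such that \(r(k) = l\) if and only if
\[
M(\vec{d}) \models \varphi(k, l, S(\vec{d}), d_0, \ldots, d_{m-1}).
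\]
Let \(\Phi(k, l)\) be this statement, expressed in the forcing language. In \(L\), let \(R\) be the set of tuples \((k, l, s_0, \ldots, s_{m-1})\) such that some condition whose first \(m\) stems are \(s_0, \ldots, s_{m-1}\) forces \(\Phi(k, l)\). By Lemma \ref{Homogeneity}(1), no condition with those first \(m\) stems can then force \(\neg \Phi(k, l)\).

If \(r(k) = l\), then some condition in the filter of \(\vec{d}\) forces \(\Phi(k, l)\). So by Lemma \ref{Homogeneity}(2),
\[
\forall^{\infty} \ell_0 \cdots \forall^{\infty} \ell_{m-1} \; \bigl[(k, l, d_0 \res \ell_0, \ldots, d_{m-1} \res \ell_{m-1}) \in R\bigr].
\]
If \(r(k) \neq l\), then some condition in the filter forces \(\neg \Phi(k, l)\), and we get the same statement with \(\notin R\) in place of \(\in R\). These two statements are incompatible. So the displayed statement defines the graph of \(r\), and \(r \in L[d_0, \ldots, d_{m-1}]\).
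\end{proof}

\begin{proof}[Proof of Theorem \ref{ZF}]
Let \(\vec{e}\) be generic, and let \(V := M(\vec{e})\). By Lemma \ref{Model}(2), the Hechler forcing of \(V\) is \(\DD_{X(\vec{e})}\). Let \(d\) be generic for this forcing over \(L[\vec{e}\,]\), and hence over \(V\). By \eqref{Shift}, the sequence \(d \cat \vec{e}\) is generic. Moreover \(V[d] = M(d \cat \vec{e})\), since each is the least inner model of ZF containing \(S(\vec{e})\) and \(d\). So \(V \equiv_{ON} V[d]\) by Lemma \ref{Model}(1).

It remains to see that the choice of \(d\) does not matter. As in the proof of Lemma \ref{Homogeneity}(1), any two Hechler conditions lie in \(V\)-generic filters whose reals differ only finitely, and these give the same extension. So the trivial condition decides every formula with ordinal parameters. Hence every Hechler extension of \(V\) has the same ordinal theory as \(V\).
\end{proof}

The model \(V\) is definable in \(V[d]\) from \(S(\vec{e})\). So both Theorem \ref{Main} and Corollary \ref{Forcing} fail for models of ZF.

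\section{Open problems}

Theorems \ref{Main} and \ref{Arbitrary} leave one case undecided.

\begin{Question} \label{Open}
Are there transitive models \(V \subseteq W\) of ZFC with the same ordinals, such that \(V \equiv_{ON} W\) and some real of \(W\) dominates \(V\)?
\end{Question}

In such a pair, \(V\) could not be definable in \(W\) from any parameter. Both models would also satisfy \(2^{\kappa} \geq \kappa^{+\omega}\) for every infinite \(\kappa\) with \(\kappa^{\aleph_0} = \kappa\). In particular, the Singular Cardinals Hypothesis would fail at every singular strong limit cardinal of uncountable cofinality. The proof of Lemma \ref{SuitableWF} stops at \(\kappa^{+\omega}\) because each step downward intersects countably many clubs, and we have no substitute for this at a cardinal of countable cofinality.

In view of Theorem \ref{ZF}, one can also ask how much choice Corollary \ref{Forcing} requires.

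\begin{Question}
Does ZF together with Dependent Choice imply that Hechler forcing changes the ordinal theory?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Antos} C. Antos, \emph{Class-forcing in class theory}, arXiv:1503.00116.

\bibitem{Brendle} J. Brendle, \emph{Templates and iterations: Luminy 2002 lecture notes}, RIMS K\=oky\=uroku \textbf{1423} (2005).

\bibitem{CFMRS} J. Cummings, S.-D. Friedman, M. Magidor, A. Rinot, and D. Sinapova, \emph{Ordinal definable subsets of singular cardinals}, Israel J. Math. \textbf{226} (2018), 781--804.

\bibitem{FW} M. Foreman and W. H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. (2) \textbf{133} (1991), 1--35.

\bibitem{FWW} S.-D. Friedman, P. Welch, and W. H. Woodin, \emph{On the consistency strength of the inner model hypothesis}, J. Symbolic Logic \textbf{73} (2008), 391--400.

\bibitem{Hechler} S. H. Hechler, \emph{On the existence of certain cofinal subsets of \({}^{\omega}\omega\)}, in Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part II, Amer. Math. Soc., 1974, 155--173.

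\bibitem{JS} J. I. Ihoda (H. Judah) and S. Shelah, \emph{Souslin forcing}, J. Symbolic Logic \textbf{53} (1988), 1188--1207.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Laver} R. Laver, \emph{Certain very large cardinals are not created in small forcing extensions}, Ann. Pure Appl. Logic \textbf{149} (2007), 1--6.

\bibitem{Merimovich} C. Merimovich, \emph{A power function with a fixed finite gap everywhere}, J. Symbolic Logic \textbf{72} (2007), 361--417.

\bibitem{Robinson} C. Robinson, \emph{Dominating reals and ordinal theories}, arXiv:2608.28871 (2026).

\bibitem{Sacks} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Shelah} S. Shelah, \emph{Set theory without choice: not everything on cofinality is possible}, Arch. Math. Logic \textbf{36} (1997), 81--125.

\bibitem{Woodin} W. H. Woodin, \emph{The continuum hypothesis, the generic-multiverse of sets, and the \(\Omega\) conjecture}, in Set Theory, Arithmetic, and Foundations of Mathematics, Cambridge University Press, 2011, 13--42.

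\end{thebibliography}

\end{document}
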